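\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\mev}{\,\mathrm{MeV}}
\newcommand{\cym}{\chi_{\rm YM}}
\begin{document}

\title{Pseudoscalar meson and glueball mixing with any number of states:
lower bounds on the glueball mass from the topological susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the mixing of the pseudoscalar glueball with mesons through the axial
anomaly, allowing any number of states and any mixing matrix. The positivity of
the Yang--Mills topological susceptibility limits how far this mixing can lower
the glueball, however strong the couplings are. We derive a sharp bound on the
glueball weight below any given mass. With central lattice inputs and purely
anomalous mixing, a glueball-dominated state lies above 2.20 GeV, and all states
below 1.48 GeV together hold less than 5.5\% of the glueball. Mixing outside the
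anomaly enters through one parameter. A second bound, for purely anomalous
mixing, uses the $\eta$ and $\eta'$ masses in place of the lattice scale. It needs
only dimensionless ratios from the pure gauge theory and gives $M_G>2.24$ GeV, or
$2.01$ GeV for unfavorable inputs. Neither bound uses a gluonium angle. They
improve on the limit of 1.8 GeV found in four-state mixing, which depends on that
angle.
\end{abstract}

\maketitle

\section{Introduction}

Gluons carry color and can bind into glueballs. In the pure gauge theory the
lightest $0^{-+}$ glueball has a mass near 2.56 GeV~\cite{Chen,AT}. Simulations
with dynamical quarks find a similar state, most recently at $2.59(13)$ GeV with
one flavor and one lattice spacing~\cite{Nf1}. On the experimental side the
$\eta(1405)$ was the leading candidate for many years. BESIII now assigns a
dominant glueball component to the $X(2370)$~\cite{BES}, although this is
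disputed~\cite{Zou}. Light quarks have a large effect in this channel through the
axial anomaly, so it matters how far the anomaly can move the glueball from its
pure gauge position.

The question has mostly been treated with a small mixing matrix. Rosenzweig,
Salomone and Schechter~\cite{RSS} added a glueball to the anomalous effective
Lagrangian~\cite{DV}. Cheng, Li and Liu~\cite{CLL} extended the
Feldmann--Kroll--Stech (FKS) scheme~\cite{FKS} to three states and obtained
$1.4\pm0.1$ GeV. Mathieu and Vento~\cite{MV} found a mass above 2 GeV in a
three-state chiral Lagrangian. Qin, Zhao and Zhong~\cite{QZZ} reanalyzed the
$\eta$-$\eta'$-$G$-$\eta_c$ scheme of Ref.~\cite{TLZ}. From the quenched anomaly
matrix element of the glueball and a gluonium angle $\phi_G\lesssim12^\circ$ they
concluded that the mass is not below about 1.8 GeV. The latest three-state
analysis gives $1.744^{+0.169}_{-0.014}$ GeV~\cite{LWTH}. Other
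work takes the $X(2370)$ as the glueball and extracts the angles~\cite{ZZ}.

These studies leave three issues open:
\begin{itemize}
\item The mass depends on $\phi_G$, and recent fits prefer large values. Klempt
and Meyer find an $\eta'$ admixture of $0.121(15)$~\cite{KM}, or about $20^\circ$,
and LHCb finds $(28.1^{+3.9}_{-4.0})^\circ$~\cite{LHCb}. Taken at face value in
the mass formula of Ref.~\cite{QZZ}, they give 1.76 and 1.61 GeV.
\item Radial excitations, excited glueballs and the continuum are omitted,
although many such states lie closer to the glueball than the $\eta'$ does.
\item The pure gauge mass alone gives no bound. Heavier states push the glueball
down, and their couplings are unknown.
\end{itemize}

We resolve these issues within the mixing formalism. The operator that couples a
meson to the glueball also adds to the meson's own mass, through the topological
susceptibility~\cite{Witten,Veneziano}. A stronger coupling therefore makes the
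meson heavier, and the level repulsion saturates. We turn this into bounds by the
Chebyshev--Markov method for moment problems~\cite{Akhiezer}. Compared with
Ref.~\cite{QZZ}, we drop all mixing angles, $f_s$, the charm parameters and the
limit on the number of states. In exchange we take the whole gluonic block of
the mass matrix from the pure gauge theory, where Ref.~\cite{QZZ} takes one matrix
element. The results limit the effect of mixing; they are not an independent
calculation of the pure gauge mass.

Two earlier works compare the mixed and unmixed masses directly.
Gabadadze~\cite{Gab} derived an upper bound on the physical mass from QCD sum
rules with an assumption on the continuum threshold. Leutgeb and
Rebhan~\cite{LR} found a small upward shift in a holographic model. To our
knowledge, lower bounds valid for an arbitrary meson spectrum have not been
given.

Section~\ref{model} sets up the formalism and its assumptions.
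Section~\ref{results} derives and evaluates the two bounds, and
Sec.~\ref{summary} is a summary.

\section{The mixing formalism}\label{model}

\subsection{Mixing scheme with any number of states}

For a quark flavor $j$ the anomaly reads
\begin{equation}
\partial^\mu(\bar j\gamma_\mu\gamma_5 j)=2m_j\,\bar j i\gamma_5 j+2\omega,
\qquad \omega=\frac{\alpha_s}{8\pi}G\tilde G .
\end{equation}
Let $g_k$ be the unmixed glueballs, with masses $m_1\le m_2\le\dots$ and matrix
elements $\omega_k=\langle0|\omega|g_k\rangle$. We write $m_g=m_1$ and
$\omega_g=\omega_1$ for the lightest. In the notation of Ref.~\cite{QZZ},
$G_g=2\omega_g$. The pure gauge correlator of $\omega$ at $s=-p_E^2$ is
\begin{equation}\label{chi}
\cym(s)=A+Bs-\sum_k\frac{\omega_k^2}{m_k^2-s},
\end{equation}
where $A$ and $B$ are contact terms. Its value $\chi=\cym(0)>0$ is the
topological susceptibility and $\chi'=\cym'(0)$ is its slope. Note that $\cym$ is
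concave for $s<m_g^2$.

Let $\varphi_j$ be the unmixed isoscalar $0^{-+}$ states that contain quarks.
They include $\eta_q=(u\bar u+d\bar d)/\sqrt2$, $\eta_s=s\bar s$, and any number
of radial excitations, charmonia, hybrids or multi-meson levels in a box. The
anomaly couples them to gluons through a term $\vartheta\,\omega$, with
$\vartheta=\sum_j\kappa_j\varphi_j$. The Ward identities fix
\begin{equation}
\kappa_q=2\sqrt2/f_q,\qquad \kappa_s=2/f_s ,
\end{equation}
and we leave all other $\kappa_j$ arbitrary. With $u=(\varphi,g_1,g_2,\dots)$ the
quadratic Lagrangian is
$\frac12\partial_\mu u^TK\,\partial^\mu u-\frac12u^T\mathcal Mu$, where
\begin{align}
u^T\mathcal Mu&=\varphi^TD\varphi+2g_1\,v^T\varphi+A\vartheta^2
 +2\vartheta\sum_k\omega_kg_k+\sum_km_k^2g_k^2, \label{M}\\
u^TKu&=\varphi^T\varphi-B\vartheta^2+\sum_kg_k^2 . \label{K}
\end{align}
Here $D$ is the meson mass matrix without the anomaly, and $v$ is any mixing with
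the lightest glueball that does not go through the anomaly. For $v=0$,
eliminating the $g_k$ leaves the term $\cym(s)\vartheta^2$, as it should. The
number of states is finite, but no bound below depends on it.

The physical states solve $\mathcal Mu_n=s_nKu_n$, with $s_n=M_n^2$ and
$u_m^TKu_n=\delta_{mn}$. Let $e$ be the unit vector along $g_1$. The glueball
fraction of state $n$, and the total fraction below a mass $M$, are
\begin{equation}
Z_n=(e^Tu_n)^2,\qquad W(M)=\sum_{M_n\le M}Z_n .
\end{equation}
We call a state glueball-dominated if $Z_n\ge1/2$ and denote its mass by $M_G$.
Completeness gives $\sum_nu_nu_n^T=K^{-1}$ and
$\sum_ns_nu_nu_n^T=K^{-1}\mathcal MK^{-1}$. Since $Ke=e$,
\begin{equation}\label{moments}
\sum_nZ_n=1,\qquad \sum_nZ_ns_n=m_g^2 .
\end{equation}

\subsection{Constraints on the parameters}\label{constraints}

Besides the form of Eqs.~(\ref{M}) and (\ref{K}), we assume the following.
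\begin{enumerate}
\item The parameters in Eq.~(\ref{chi}) are those of the pure gauge theory. In
Sec.~\ref{second} we need this only up to an unknown overall mass scale.
\item $K>0$ and $D>0$. That is, there is no ghost, and no meson is tachyonic when
the anomaly is switched off.
\end{enumerate}
The absence of kinetic mixing with $g_1$ is the usual FKS assumption that the
unmixed glueball has no decay constant. The results depend on two combinations,
\begin{equation}\label{eps}
\epsilon=\frac{\omega_g^2}{m_g^2\,\chi},\qquad \nu^2=v^TD^{-1}v .
\end{equation}

The mass matrix of Ref.~\cite{QZZ} has this form, with one glueball, three mesons
and $B=0$. Its elements are $m_{ji}^2+\kappa_jG_i/2$, where $m_{ji}^2$ are
pseudoscalar densities, $G_i$ are matrix elements of $2\omega$, and
$\kappa_c=2/f_c$. With $m_{qs}^2=m_{sq}^2=0$, as assumed there, symmetry requires
$G_q/\kappa_q=G_s/\kappa_s\equiv2A$. One then reads off $v_j=m_{jg}^2$ and
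$D_{ij}=\mathcal M_{ij}-A\kappa_i\kappa_j$. The solution adopted there, with
$f_s/f_q=1.2$, has, in GeV$^2$,
\begin{equation}
D\simeq\begin{pmatrix}0.055&0&-0.24\\0&0.45&-0.15\\-0.24&-0.15&8.7\end{pmatrix}>0,
\qquad v\simeq\begin{pmatrix}0\\-0.041\\-0.81\end{pmatrix},
\end{equation}
which gives $\nu^2\simeq0.09\gev^2$.

\section{Results and discussion}\label{results}

\subsection{Pseudoscalar glueball mass and the topological susceptibility}
\label{first}

Define
\begin{equation}\label{delta}
\delta=\frac{\epsilon}{1+\epsilon}+\frac{\nu^2}{m_g^2},\qquad
s_0=m_g^2(1-\delta),
\end{equation}
and suppose $\delta<1$. By Eq.~(\ref{chi}),
$A_1\equiv A-\sum_{k>1}\omega_k^2/m_k^2=\chi(1+\epsilon)$ is positive, and
$\omega_g^2/A_1=m_g^2\epsilon/(1+\epsilon)$. Completing the squares in
Eq.~(\ref{M}) gives
\begin{align}\label{squares}
u^T\mathcal Mu={}&(\varphi+g_1D^{-1}v)^TD\,(\varphi+g_1D^{-1}v)
 +\sum_{k>1}m_k^2\Big(g_k+\frac{\omega_k\vartheta}{m_k^2}\Big)^2\nonumber\\
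&+A_1\Big(\vartheta+\frac{\omega_gg_1}{A_1}\Big)^2+s_0\,g_1^2 .
\end{align}
Hence $\mathcal M>0$ and $u^T\mathcal Mu\ge s_0(e^Tu)^2$ for every $u$. Taking
$u=\mathcal M^{-1}e$ yields $e^T\mathcal M^{-1}e\le1/s_0$. Since
$\mathcal M^{-1}=\sum_nu_nu_n^T/s_n$, this is
\begin{equation}\label{inverse}
\sum_n\frac{Z_n}{s_n}\le\frac1{s_0}.
\end{equation}
The couplings $\kappa_j$ and the slope term $B$ have dropped out.

Equations~(\ref{moments}) and (\ref{inverse}) force the glueball weight to be
concentrated near $m_g$. The function $(t-s)^2/s$ is nonnegative and decreases on
$0<s<t$. So for any $t>M^2$,
\begin{equation}\label{markov}
W(M)\,\frac{(t-M^2)^2}{M^2}\le\sum_nZ_n\frac{(t-s_n)^2}{s_n}
\le m_g^2-2t+\frac{t^2}{s_0}.
\end{equation}
For $M^2<s_0$ the best choice is $t=s_0(m_g^2-M^2)/(s_0-M^2)$. It gives our first
result, which we call bound I:
\begin{equation}\label{boundI}
\boxed{\;W(M)\le\frac{\delta\,r}{(1-r)^2+\delta(2r-1)}\;}\qquad
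r=\frac{M^2}{m_g^2}<1-\delta .
\end{equation}
The right-hand side is below $1/2$ exactly when $(1-r)^2>\delta$. Therefore
\begin{equation}\label{massI}
M_G^2\ge m_g^2\,\big(1-\sqrt\delta\,\big).
\end{equation}
The same limit applies to any mass $M$ with $W(M)\ge1/2$. It thus also covers a
glueball that is broad or is shared among several resonances.

Bound I cannot be improved without more information. Take one glueball, one meson
with coupling $\kappa$, $B=0$, and
\begin{equation}
D=(\nu\kappa A/\omega_g)^2,\qquad v=\nu^2\kappa A/\omega_g ,
\end{equation}
where $\nu=0$ is understood as a limit. Then
$\mathcal M_{gg}-\mathcal M_{\varphi g}^2/\mathcal M_{\varphi\varphi}=s_0$, so
Eq.~(\ref{inverse}) is an equality. Both steps of Eq.~(\ref{markov}) are then
equalities when $M^2$ is the lower eigenvalue and $t$ the upper one, so
Eq.~(\ref{boundI}) is attained. As $\kappa$ runs from $0$ to $\infty$, the lower
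eigenvalue sweeps the whole interval $(0,s_0)$.

The susceptibility is essential. Drop the term $A\vartheta^2$ from this
two-level system, set $v=0$, and take $D=\kappa^2\omega_g^2/\Delta$ with any
$0<\Delta<m_g^2$. As $\kappa\to\infty$ an almost pure glueball appears at
$m_g^2-\Delta$, although $m_g$ and $\omega_g$ keep their lattice values.

Assumption 1 can also be relaxed. Suppose quark loops lower $\mathcal M_{gg}$
directly by $\Delta\ge0$, at fixed $A$ and $\omega_k$. This lowers $s_0$ by
$\Delta$ and can only reduce the first moment in Eq.~(\ref{markov}). Bound I then
holds with $\nu^2$ replaced by $\nu^2+\Delta$.

\subsection{Constraints from the $\eta$ and $\eta'$ masses}\label{second}

The conversion of pure gauge results to physical units is ambiguous, and bound I
is proportional to that scale. We now eliminate it with the $\eta$ and $\eta'$
masses.

In this subsection $v=0$. We take $D$ diagonal, with entries $\mu_j^2$. The
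$\eta_q$ has the nondegenerate entry $m_\pi^2$ and the $\eta_s$ has the entry
$m_{ss}^2$. The two lightest physical states are the $\eta$ and $\eta'$, with
\begin{equation}\label{order}
m_\pi^2<M_\eta^2<m_{ss}^2<M_{\eta'}^2<m_g^2 .
\end{equation}
We measure squared masses from the pion, $x=s-m_\pi^2$. Thus $x_1$, $x_2$, $x_s$
and $x_g$ correspond to $M_\eta^2$, $M_{\eta'}^2$, $m_{ss}^2$ and $m_g^2$. We also
write $\hat\chi=\cym(m_\pi^2)$, $\hat\chi'=\cym'(m_\pi^2)$ and
$\hat\epsilon=\omega_g^2/(x_g\hat\chi)$.

First, $\cym(m_{ss}^2)>0$. To see this, set $s=m_{ss}^2$, let $\varphi$ range over
the $(\eta_q,\eta_s)$ plane, and put $g_k=-\omega_k\vartheta/(m_k^2-s)$. Then
\begin{equation}
u^T(\mathcal M-sK)u=(m_\pi^2-s)\varphi_q^2+\cym(s)\vartheta^2 .
\end{equation}
If $\cym(s)\le0$, this form is nonpositive on a two-dimensional space. By the
min-max principle there would be two states with $s_n\le m_{ss}^2$, contrary to
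Eq.~(\ref{order}). Concavity and $\chi>0$ now also give $\hat\chi>0$.

Next we compute the propagator of $\vartheta$. Let $\vartheta_n$ be the value of
$\vartheta$ on $u_n$, and extend $\kappa$ by zeros in the glueball entries. The
equation $(\mathcal M-sK)u=\kappa$ gives $g_k=-\omega_k\vartheta/(m_k^2-s)$ and
$(\mu_j^2-s)\varphi_j=\kappa_j[1-\cym(s)\vartheta]$. Solving for $\vartheta$,
\begin{equation}
T(x)\equiv\sum_n\frac{\vartheta_n^2}{x_n-x}=\frac1{\cym(s)-1/\Pi(s)},\qquad
\Pi(s)=\sum_j\frac{\kappa_j^2}{s-\mu_j^2}.
\end{equation}
The function $1/\Pi$ vanishes at $m_{ss}^2$ and at $m_\pi^2$, where its slope is
$1/\kappa_q^2=f_q^2/8$. Whatever the other mesons are, we therefore have
\begin{equation}\label{Tvalues}
T(0)=\frac1{\hat\chi},\qquad T'(0)=\frac{f_q^2/8-\hat\chi'}{\hat\chi^2},\qquad
T(x_s)=\frac1{\cym(m_{ss}^2)}\ge\frac1{\hat\chi}-\frac{\hat\chi'x_s}{\hat\chi^2}.
\end{equation}
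The last step uses $1/y\ge2/\hat\chi-y/\hat\chi^2$ for $y>0$, together with
$\cym(m_{ss}^2)\le\hat\chi+\hat\chi'x_s$.

Now choose a weight that vanishes on the $\eta$ and $\eta'$ and is positive above
them:
\begin{equation}\label{weight}
w(y)=\frac{p(y)}{y^2}=\frac{1+\alpha}{y}-\frac{\rho}{y^2}-\frac{\alpha}{y-x_s},
\qquad p(y)=\frac{(y-x_1)(y-x_2)}{y-x_s}.
\end{equation}
Here $\rho=x_1x_2/x_s>0$ and $\alpha=(x_s-x_1)(x_2-x_s)/x_s^2>0$. Define the
linear functional $\Lambda[F]=(1+\alpha)F(0)-\rho F'(0)-\alpha F(x_s)$. Applied to
$F(x)=1/(y-x)$ it returns $w(y)$. Equation~(\ref{Tvalues}) then gives
\begin{equation}\label{WV}
0\le\sum_n\vartheta_n^2\,w(x_n)=\Lambda[T]\le\frac{d}{\hat\chi},\qquad
d=\frac{\hat\chi+\sigma\hat\chi'-\chi_*}{\hat\chi},
\end{equation}
with
\begin{equation}
\sigma=\rho+\alpha x_s=x_1+x_2-x_s,\qquad
\chi_*=\frac{f_q^2}{8}\,\frac{x_1x_2}{x_s}.
\end{equation}
For two mesons and constant $\cym$, $d=0$ is the determinant form of the
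Witten--Veneziano relation. In general $d\ge0$, and $d$ limits the coupling of all
states above the $\eta'$.

It limits the spreading of the glueball as well. The $g_1$ row of the eigenvalue
equation gives $Z_n(x_n-x_g)^2=\omega_g^2\vartheta_n^2$. As a function of $y$,
\begin{equation}
\frac{(y-t)^2}{y-x}-h(x)\frac{(y-x_g)^2}{y-x},\qquad
h(x)=\frac{(t-x)^2}{(x_g-x)^2},
\end{equation}
has no pole and is linear. By Eq.~(\ref{moments}) its average with the weights
$Z_n$ is its value at $y=x_g$. Hence
\begin{equation}\label{identity}
\sum_nZ_n\frac{(x_n-t)^2}{x_n-x}=\frac{(t-x_g)^2}{x_g-x}+\omega_g^2\,h(x)T(x).
\end{equation}
For $t\ge x_g$, $h$ is nondecreasing on $[0,x_s]$. Since $T(0)$ and $T(x_s)$ are
positive,
\begin{equation}
\Lambda[hT]=h(0)\Lambda[T]-\rho h'(0)T(0)-\alpha[h(x_s)-h(0)]T(x_s)
\le\frac{t^2}{x_g^2}\frac{d}{\hat\chi}.
\end{equation}
Applying $\Lambda$ to Eq.~(\ref{identity}) gives
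\begin{equation}\label{sumrule}
\sum_nZ_n(t-x_n)^2w(x_n)\le(t-x_g)^2w(x_g)+\frac{\hat\epsilon\,d\,t^2}{x_g},
\end{equation}
and every term on the left is nonnegative.

For $y>x_2$ the logarithmic derivative of $p$ obeys
\begin{equation}\label{beta}
\frac1y<\beta(y)\equiv\frac1{y-x_1}+\frac1{y-x_2}-\frac1{y-x_s}<\frac1{y-x_2},
\end{equation}
so $w$ decreases for $y\ge2x_2$. Let $\overline W$ be the total glueball fraction
of the states with $2x_2\le x_n\le x$, where $x=M^2-m_\pi^2<x_g$. The lower edge
of this window is a mass of 1.35 GeV. The left side of Eq.~(\ref{sumrule}) is at
least $\overline W(t-x)^2w(x)$. If $d=0$, the choice $t=x_g$ gives $\overline W=0$.
Otherwise we choose
\begin{equation}\label{topt}
\frac1t=\frac1{x_g}-\frac{\hat\epsilon\,d\,x}{p(x_g)(x_g-x)} .
\end{equation}
Provided this is positive, we obtain
\begin{equation}\label{fixed}
\frac1{\overline W}\ge\frac{p(x)}{p(x_g)}
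+\frac{p(x)\,(x_g-x)^2}{\hat\epsilon\,d\,x^2x_g}.
\end{equation}

It remains to remove the scale $z=\sqrt{\hat\chi}$. We hold fixed the three
dimensionless ratios $\hat\epsilon$, $R=x_g/z$ and $\gamma=\hat\chi'/z$. Let $z_0$
be the positive root of $z^2+\sigma\gamma z=\chi_*$, and set
\begin{equation}
x_0=Rz_0,\qquad k=1+\chi_*/z_0^2 .
\end{equation}
Then $d=(1-z_0/z)[1+\chi_*/(z_0z)]$. Since $d\ge0$, we have $z\ge z_0$, and so
\begin{equation}\label{scale}
x_g\ge x_0,\qquad x_g\,d\le k\,(x_g-x_0).
\end{equation}
Take $2x_2\le x<x_0$, write $\beta=\beta(x)$ and $C=w(x)/(\hat\epsilon k)$, and
suppose $C\ge\beta$. Then $Cx>1$ by Eq.~(\ref{beta}). The second term of
Eq.~(\ref{topt}) is less than $1/(Cxx_g)$, so $1/t$ is indeed positive.

The function $p(y)=y-\sigma-\alpha x_s^2/(y-x_s)$ is increasing and concave for
$y>x_s$. Therefore
\begin{equation}
\frac{p(x)}{p(x_g)}\ge2-\frac{p(x_g)}{p(x)}\ge1-\beta\,(x_g-x).
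\end{equation}
With $a=x_0-x$ and $b=x_g-x_0$, Eqs.~(\ref{fixed}) and (\ref{scale}) give
\begin{equation}
\frac1{\overline W}\ge1-\beta(a+b)+C\frac{(a+b)^2}{b}
=1+(2C-\beta)a+(C-\beta)b+\frac{Ca^2}{b}.
\end{equation}
The scale appears only in $b$, and the last two terms sum to at least
$2a\sqrt{C(C-\beta)}$. We arrive at bound II:
\begin{equation}\label{boundII}
\boxed{\;\overline W\le
\frac{1}{1+(x_0-x)\big(\sqrt C+\sqrt{C-\beta}\,\big)^2}\;}
\end{equation}
It holds for every value of the gluonic mass scale and does not involve $f_s$. It
becomes stronger if $R$ or $f_q$ is larger, or if $\hat\epsilon$ or $\gamma$ is
smaller. We do not claim that it is sharp.

\subsection{Numerical results}

We use $m_g=2.560(35)(120)\gev$ and $|G_g|=0.054(8)\gev^3$~\cite{Chen,QZZ}, both
for $r_0^{-1}=410\mev$. With the same scale, $r_0^4\chi=0.0544(18)$~\cite{Ce}
gives $\chi=(198\mev)^4$. The slope is $\chi'=[17.1(2.1)\mev]^2$~\cite{Bonanno}.
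Moving from $s=0$ to $s=m_\pi^2$ changes $R$ and $\epsilon$ by less than 1\%, and by
concavity it cannot raise the slope. We include this shift and round in the
unfavorable direction. We consider two sets of inputs:
\begin{align}
\text{A:}\quad&m_g=2.56\gev,&\epsilon=\hat\epsilon&=0.073,&R&=166,&
\gamma&=0.0075,&\nu^2&=0;\nonumber\\
\text{B:}\quad&m_g=2.43\gev,&\epsilon=\hat\epsilon&=0.13,&R&=150,&
\gamma&=0.012,&\nu^2&=0.1\gev^2 .
\end{align}
Set A has the central values. In set B the mass is lowered by 5\%, while
$\epsilon$ and $\gamma$ exceed what two-standard-deviation increases of $G_g$ and
$\sqrt{\chi'}$ would give. The values of $m_g$ and $\nu^2$ enter only bound I.

For bound II we take $f_q=f_\pi=130.2\mev$, the low end of the range in
Ref.~\cite{QZZ}, and $m_{ss}=688.5\mev$~\cite{HPQCD}. With the physical $\pi^0$,
$\eta$ and $\eta'$ masses,
\begin{equation}
(x_1,\,x_s,\,x_2,\,\sigma)=(0.2819,\,0.4558,\,0.8991,\,0.7252)\gev^2,\qquad
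\chi_*=1.178\times10^{-3}\gev^4 .
\end{equation}
This gives $x_0=5.265\gev^2$ and $k=2.171$ for set A, and $x_0=4.538\gev^2$ and
$k=2.288$ for set B. The resulting limits are listed in Table~\ref{tab}.

\begin{table}[htb]
\caption{Upper limits on the summed glueball fraction, from
Eqs.~(\ref{boundI}) and (\ref{boundII}). Bound I counts all states below $M$, and
bound II counts those between 1.35 GeV and $M$. The last row is the lower limit
on the mass of a glueball-dominated state.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccc}
 & &\multicolumn{2}{c}{Bound I}&\multicolumn{2}{c}{Bound II (any scale)}\\
$M$ (GeV)&Heaviest states included&A&B&A&B\\
\hline
0.96&$\eta'$&0.014&0.034&--&--\\
1.48&$\eta(1405)$, $\eta(1475)$&0.055&0.14&0.052&0.16\\
1.76&$\eta(1760)$&0.12&0.30&0.080&0.23\\
1.84&$X(1835)$&0.15&0.38&0.096&0.28\\
2.12&$X(2120)$&0.38&0.80&0.24&0.90\\
\hline
\multicolumn{2}{l}{Lower limit on $M_G$ (GeV)}&2.20&1.93&2.24&2.01
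\end{tabular}
\end{ruledtabular}
\end{table}

The last row is obtained as follows. For set A, $\delta=0.068$ and
Eq.~(\ref{massI}) gives $M_G\ge0.859\,m_g$. In bound II, $M=2.24\gev$ corresponds
to $x=5.00\gev^2$, where $C=1.074\gev^{-2}$ and $\beta=0.236\gev^{-2}$. The
denominator of Eq.~(\ref{boundII}) is then $2.01$, so $\overline W<1/2$.
A glueball-dominated state below the 1.35 GeV edge is excluded by
Eq.~(\ref{massI}), because Eq.~(\ref{scale}) gives $m_g>2.29\gev$ for set A and
$m_g>2.13\gev$ for set B. Hence, whatever the gluonic scale,
\begin{equation}
M_G>2.24\gev\quad\text{(set A)},\qquad M_G>2.01\gev\quad\text{(set B)}.
\end{equation}
If the lattice scale is kept, set A has $d=0.375$, and Eq.~(\ref{fixed}) raises
the limit to $2.32\gev$.

\subsection{Implications for the glueball candidates}

None of the states up to the $X(1835)$ can be glueball-dominated for either set
of inputs. This does not depend on whether the $\eta(1405)$ and $\eta(1475)$ are
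one state or two, since the bounds apply to their sum. The $X(2120)$ is excluded
for central inputs only. The $X(2370)$ is allowed by both bounds, but they do not
show that it is the glueball.

The main limitation is mixing outside the anomaly, which the Ward identities do
not fix. Bound I shows how much of it would be needed. With the other inputs of
set A, $\nu^2=0.1$ and $0.5\gev^2$ give $M_G>2.15$ and $2.01\gev$. A
glueball-dominated state at 1.8 GeV requires $\nu^2>1.2\gev^2$, thirteen times the
value found in Sec.~\ref{constraints}. One at 1.42 GeV requires
$\nu^2>2.6\gev^2$. The light solutions of Refs.~\cite{CLL,LWTH} therefore need a
large downward shift that mixing through the anomaly cannot supply.

The large fitted gluonium angles~\cite{KM,LHCb} do not enter the bounds. Under
our assumptions they cannot be due mainly to the lightest glueball, as the first
row of Table~\ref{tab} shows. That row does not restrict excited glueballs or
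other components of the $\eta'$. Reference~\cite{KM} also cautions against
identifying the fitted admixture with a particular glueball. Were it shown to be
the lightest one, assumption 1 or the smallness of $\nu^2$ would have to be given
up.

\section{Summary}\label{summary}

We have extended the anomaly mixing scheme to any number of mesons and glueballs
and derived two bounds that hold for all mixing angles and all anomalous couplings
of the excited mesons. The first, Eq.~(\ref{boundI}), follows from the positivity
of the topological susceptibility and is sharp. It gives
$M_G^2\ge m_g^2(1-\sqrt\delta)$, or 2.20 GeV for central inputs, and includes
mixing outside the anomaly through $\nu^2$. The second, Eq.~(\ref{boundII}),
assumes purely anomalous mixing and replaces the lattice scale by the $\eta$ and
$\eta'$ masses. It gives $M_G>2.24$ GeV for central inputs and 2.01 GeV for
unfavorable ones.

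These are exact statements about the mixing formalism under the assumptions of
Sec.~\ref{model}, not theorems of full QCD. Within that formalism they raise the
limit of Ref.~\cite{QZZ} by about 0.4 GeV and free it from the gluonium angle. A
lattice determination of $\nu^2$, and a more precise value of $G_g$, would test and
tighten them.

\end{document}
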